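# Exact Competitive Ratios for Online Selection with Convex Costs: Every Capacity, One Resource or Many

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan, Yu, Boutaba and Leon-Garcia found the optimal deterministic competitive ratio for online selection with convex costs. They left open the randomized problem at finite capacity, and the extensions to multi-unit demand and to several resources. We determine the optimal randomized ratio for every capacity and every convex cost. We also determine the optimal ratio of a uniform mixture of $m$ deterministic algorithms; their ratio is the case $m=1$. For markets with arbitrarily many resources and gross-substitutes buyers, we determine both the deterministic and the randomized optimal ratio, again for every capacity and every convex cost. All the optimal algorithms are posted-price mechanisms, and no guarantee has an additive loss.

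## 1. The problem and previous results

A *setup* $\mathcal S$ consists of value bounds $L\le U$ and marginal costs $0\le c_1\le\dots\le c_k$ with $c_1<L$. At most $k$ units can be produced, and $i$ units cost $f(i)=c_1+\dots+c_i$. We assume $c_k<U$, since withholding units of cost at least $U$ never hurts, online or offline. We assume no relation between $c_k$ and $L$.

In *online selection with convex costs* (OSCC), an unknown number of buyers arrive one at a time. Buyer $t$ has value $v_t\in[L,U]$ for one unit and must be served or rejected at once. The objective, which we call welfare, is the total value served minus the production cost. An algorithm is $a$-competitive if $\mathrm{OPT}\le a\,\mathbb E[\mathrm{ALG}]$ on every fixed input.

**One resource.**

- Tan et al. [1] determine the optimal deterministic ratio $\mathsf{CR}^*_f$. They give a randomized lower bound that matches it as the capacity tends to infinity.
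- Sun et al. [2] find the best policy that posts a single random price. It is not optimal among all algorithms.
- Nekouyan Jazi et al. [3] strengthen the lower bound to a number $\alpha^*_{\mathcal S}(k)$. They show that independent random prices are $\alpha^*_{\mathcal S}(k)\,e^{\alpha^*_{\mathcal S}(k)/k}$-competitive, and optimal when $k=2$.
- The later paper [4] gives optimal dynamic prices for zero costs. It lists dynamic pricing for OSCC as known to be optimal as $k\to\infty$.

**Several resources.**

- For zero costs and unit demand, the optimal randomized ratio is due to Karp, Vazirani and Vazirani [5] when $L=U$, and to Ma and Simchi-Levi [7] in general. The deterministic ratio for $L=U$ is due to Kalyanasundaram and Pruhs [6].
- With convex costs or concave returns, tight ratios are known for divisible demand [8, 9, 10]. The integral version in [9] loses an additive term.
- One can apply [7] to each unit separately, with weights $v-c_i$. This gives no bounded ratio once $c_k\ge L$.

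## 2. Results

### The ratios

Write $\bar p=\max(p,L)$ and
$$h(p)=\sum_{i=1}^k(p-c_i)^+=\max_{0\le i\le k}\,\bigl(pi-f(i)\bigr).$$
Let $c(y)=c_i$ for $y\in[i-1,i)$. Then $F(y)=\int_0^y c$ is the piecewise linear interpolation of $f$. For $a\ge1$ and $\theta\in\{0,1\}$ put
$$G(p,c)=a(\bar p-c)-\theta(\bar p-p).$$
Consider the boundary value problem
$$\frac{d}{dy}h(\phi(y))=G(\phi(y),c(y)),\qquad \phi(0)=c_1,\quad \phi(k)=U,\tag{C}$$
and its Euler scheme with step $1/m$,
$$h(\lambda_{r+1})-h(\lambda_r)=\tfrac1m\,G(\lambda_r,c(r/m)),\qquad \lambda_0=c_1,\quad\lambda_{mk}=U.\tag{E$_m$}$$

A *solution* consists of a number $a\ge1$ and strictly increasing prices that satisfy the equations, with positive right-hand side throughout. In (C), $\phi$ is continuous and the derivative is a right derivative. Positivity implies
$$\bar\phi(y)>c(y)\quad(y<k),\qquad \bar\lambda_r>c(r/m)\quad(r<mk).\tag{1}$$

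Solutions exist by Lemma 1 below. We name the values of $a$ as follows.

| | (C) | Euler scheme |
|---|---|---|
| $\theta=0$ | $\alpha$ | $\alpha_m$, from (E$_m$) |
| $\theta=1$ | $\beta$ | $\beta_1$, from (E$_1$) |

Our proofs apply to any solution and identify its $a$ with an optimal competitive ratio. Hence these numbers are unique.

*Independent pricing* draws $Y_i$ uniformly from $[i-1,i)$, independently for each $i$, and offers the $i$-th unit at price $\phi(Y_i)$.

**Theorem 1 (one resource).** For every setup:

- **(a)** The optimal randomized competitive ratio of OSCC is exactly $\alpha$. Independent pricing with $\theta=0$ attains it.
- **(b)** For every $m\ge1$, the optimal ratio of a uniform mixture of $m$ deterministic algorithms is exactly $\alpha_m$. In particular, $b$ random bits give exactly $\alpha_{2^b}$.
- **(c)** With $\kappa=\#\{i:c_i\le L\}$, we have $\alpha\le\alpha_m\le m\kappa\,(e^{\alpha/(m\kappa)}-1)$.

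Equation (C) with $\theta=0$ is the lower-bound equation of [1], applied to the interpolation $F$. When $c_k<L$, integrating it gives the equation for $\alpha^*_{\mathcal S}(k)$ in [3]. Independent pricing is then their mechanism, with prices below $L$ read as $L$.

The new part of (a) is therefore the upper bound, which removes the factor $e^{\alpha/k}$ for all $k$. Part (b) contains $\mathsf{CR}^*_f=\alpha_1$. Part (c) gives an explicit bound on the gap between deterministic and randomized algorithms.

For example, take costs $(0,1,2)$, $L=3$ and $U=2+(2e^{2/3}-1)e^{2/3}\approx7.64$. The optimal randomized ratio is $\alpha=2$. The deterministic optimum is about $2.34$, and the guarantee of [3] is about $3.90$.

### Markets

A *market* has $n$ resources, and resource $j$ has its own setup $\mathcal S_j$. Each arriving buyer irrevocably receives a bundle of units. Her valuation $v$ is defined on finite sets of units, depends only on the number of units of each resource, and has $v(\emptyset)=0$. For a unit $e$, let $L_e$ be the lower value bound of its resource. We require:

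- **(V1)** Adding a unit of resource $j$ increases $v$ by an amount in $[0,U_j]$.
- **(V2)** If $v(B)>v(B-e)$ for all $e\in B$, then $v(B)\ge\sum_{e\in B}L_e$.
- **(V3)** $v$ is gross substitutes on every finite set of units.

The basic example is a *unit-demand* buyer. She has a value in $\{0\}\cup[L_j,U_j]$ for each resource $j$ and uses only her best unit. Other examples are sums of concave single-resource valuations, assignment valuations and weighted matroid rank functions, with increments or weights in these same ranges.

**Theorem 2 (many resources).**

- **(a)** Price each resource from its own setup, with $\theta=1$. Independent pricing is $\max_j\beta(\mathcal S_j)$-competitive. Pricing the $i$-th unit at $\lambda_{i-1}$, from (E$_1$), is $\max_j\beta_1(\mathcal S_j)$-competitive.
- **(b)** Let $n\ge2$ resources share any setup $\mathcal S$. Even with unit-demand buyers, every randomized algorithm has ratio at least $\beta/(1+2k/n)$. Every deterministic algorithm has ratio at least $\beta_1/(1+3k^2/n)$.
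- **(c)** $\beta\le\alpha+1$ and $\beta_1\le\alpha_1+1$.

Thus, for each fixed setup, $\beta$ and $\beta_1$ are the exact optimal ratios over markets of arbitrary size. This is the usual sense of tightness in online matching. We do not determine the ratio for a fixed $n\ge2$.

For zero costs, (C) gives $\beta-\beta\ln\frac{\beta}{\beta-1}=\ln(U/L)$, which recovers the ratios of [5, 7]. If also $L=U$, then $1/\beta_1=1-(1+1/k)^{-k}$, which recovers [6].

**Ideas used.** Bounding OPT by the conjugate $h$ follows [8, 9, 1]. Deleting one unit and rerunning the algorithm comes from the analysis of Ranking [11] and its interpretation by prices [12]. Independent random ranks at each load level appear in [13]. The shared seed in Theorem 1(b) is used for zero costs in [4]. The hard inputs build on [5, 6, 7, 1].

The main new step is to use one random dual price per resource: the most that any buyer would have paid for an extra unit. This single quantity controls the sale of all units of the resource, although their costs and price distributions differ.

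## 3. Existence of the price curves

**Lemma 1.** For $\theta\in\{0,1\}$ and $m\ge1$, both (C) and (E$_m$) have a solution.

*Proof.* On $[c_1,\infty)$, the function $h$ increases from $0$ with slope at least $1$. Let $\pi$ be its inverse, extended by $\pi(z)=c_1$ for $z<0$. The function $G(\pi(z),c)$ is nondecreasing and $a$-Lipschitz in $z$, and decreasing in $c$. So
$$H'(y)=G(\pi(H(y)),c(y)),\qquad H(0)=0$$
has a unique solution on $[0,k]$, and $H(k)$ is continuous in $a$.

Let $a=1$. Then $H'\le U-c(y)$ as long as $H\le h(U)$. Since $\int_0^y(U-c)<h(U)$ for $y<k$, we get $H(k)\le h(U)$.

On $[0,1)$ we have $H'\ge(a-1)(L-c_1)$, so $H(1)>h(U)$ for large $a$. Also $H'>0$ whenever $H\ge h(U)$. Hence $H(k)>h(U)$ for large $a$. By continuity, some $a\ge1$ gives $H(k)=h(U)$. Fix it.

Suppose the right-hand side is nonpositive at some $y_1<k$. Then $H(y_1)<h(U)$, and $H'(y)\le a\,(H(y)-H(y_1))^+$ for all $y\ge y_1$. Grönwall's inequality gives $H(k)\le H(y_1)$, a contradiction. So the right-hand side is positive, and $\phi=\pi\circ H$ is a solution.

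The same argument applies to the Euler scheme, with induction over grid points in place of Grönwall's inequality. ∎

From now on $H=h\circ\phi$ and $y_0=\phi^{-1}(L)$. Both $H$ and $\phi$ are Lipschitz.

## 4. Upper bounds

### 4.1 Posted prices in a market

Give each unit $e$ a price $p_e\ge0$, strictly increasing with the index within each resource. Buyer $t$ sees the set $A_t$ of unsold units. She takes an inclusion-minimal bundle $B_t\subseteq A_t$ that maximizes value minus price.

The units of a resource then sell in index order. We may therefore charge its $i$-th unit $e$ the cost $c_e=c_i$. Put $\bar p_e=\max(p_e,L_e)$, and define
$$W_t(A)=\max_{B\subseteq A}\Bigl(v_t(B)-\sum_{e\in B}p_e\Bigr),\qquad u_t=W_t(A_t).$$

We use one known fact: the indirect utility of a gross-substitutes valuation is a submodular function of the price vector (Ausubel and Milgrom [14]). Giving absent units a prohibitive price shows that **$W_t$ is a monotone submodular set function**, for any nonnegative prices. Taking all prices to be zero shows that $v_t$ is submodular. For unit-demand buyers both statements are immediate.

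Let $z_j$ be a fictitious extra unit of resource $j$ with price $0$, and define
$$\Lambda_j=\max_t\,\bigl[W_t(A_t+z_j)-W_t(A_t)\bigr].$$
By (V1), $0\le\Lambda_j\le U_j$.

**Lemma 2.**

1. $\mathrm{OPT}\le\sum_tu_t+\sum_jh_j(\Lambda_j)$.
2. If a unit $e$ of resource $j$ is never sold, then $W_t(A_t-e+z_j)-W_t(A_t-e)\le p_e$ for all $t$. In particular, $\Lambda_j\le p_e$.
3. The quantity $s_t=v_t(B_t)-\sum_{e\in B_t}\bar p_e$ is nonnegative.

*Proof.* (1) Suppose the optimum gives buyer $t$ exactly $x_{tj}$ units of resource $j$. Let $X$ be a set of fictitious free units with these multiplicities. By submodularity,
$$v_t(X)\le W_t(A_t\cup X)\le u_t+\sum_jx_{tj}\Lambda_j.$$
Sum over $t$, subtract the costs, and use $N\Lambda_j-f_j(N)\le h_j(\Lambda_j)$.

(2) Since $e\notin B_t$, we have $W_t(A_t-e)=W_t(A_t)$. Replacing $z_j$ by $e$ in a bundle costs $p_e$, so $W_t(A_t)\ge W_t(A_t-e+z_j)-p_e$. This proves the first claim. The second follows by submodularity.

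(3) Minimality and nonnegative prices give $v_t(B_t)>v_t(B_t-e)$ for every $e\in B_t$. By submodularity, the subset $B'=\{e\in B_t:p_e<L_e\}$ has the same property. So (V2) gives $v_t(B')\ge\sum_{e\in B'}\bar p_e$. Optimality of $B_t$ gives
$$v_t(B_t)-v_t(B')\ge\sum_{e\in B_t\setminus B'}p_e=\sum_{e\in B_t\setminus B'}\bar p_e.$$
Add the two inequalities. ∎

Now delete one unit $e$ of resource $j$, keep all other prices, and rerun the same buyers. Let $A_t^{-e}$ and $\Lambda_j^{-e}$ refer to this run. They do not depend on $p_e$.

**Lemma 3.** Suppose no buyer is indifferent between two distinct bundles of real units. Then $\Lambda_j^{-e}\ge\Lambda_j$. Moreover, $e$ is sold in the original run whenever $p_e<\Lambda_j^{-e}$.

*Proof.* Optimal bundles are unique. So a buyer facing $A$ leaves a unit $d\in A$ unsold exactly when $W_t(A)-W_t(A-d)=0$. By monotonicity and submodularity, she then also leaves $d$ when facing any superset of $A$.

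Induction on $t$ now gives $A_t^{-e}\subseteq A_t$. Submodularity gives $\Lambda_j^{-e}\ge\Lambda_j$.

If $e$ is never sold, deleting it changes no purchase, so $A_t^{-e}=A_t-e$ for all $t$. Lemma 2(2) then gives $\Lambda_j^{-e}\le p_e$. ∎

**Lemma 4.** Let $\theta\in\{0,1\}$, and use either independent pricing or the deterministic prices from (E$_1$). For each resource $j$,
$$\mathbb E\,h_j(\Lambda_j)\le\mathbb E\sum_{\text{sold units }e\text{ of }j}G_j(p_e,c_e).$$

*Proof.* Drop the index $j$.

Under independent pricing, the prices are independent and atomless. So the hypothesis of Lemma 3 holds almost surely. For the $i$-th unit $e$ we have $G(p_e,c_e)=H'(Y_i)>0$, and $Y_i$ is independent of $\Lambda^{-e}$. The two parts of Lemma 3 give
$$
\begin{aligned}
\mathbb E\bigl[G(p_e,c_e)\mathbf 1\{e\text{ sold}\}\bigr]
&\ge\mathbb E\int_{i-1}^iH'(y)\,\mathbf 1\{\phi(y)<\Lambda^{-e}\}\,dy\\
&\ge\mathbb E\int_{i-1}^iH'(y)\,\mathbf 1\{\phi(y)<\Lambda\}\,dy.
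\end{aligned}\tag{2}
$$
Sum over $i$. Since $\Lambda\le U$, the resulting integral over $[0,k]$ equals $h(\Lambda)$.

Under deterministic prices, suppose $N$ units are sold. Then $\Lambda\le\lambda_N$, by Lemma 2(2) if $N<k$, and because $\lambda_k=U$ otherwise. Hence
$$h(\Lambda)\le h(\lambda_N)=\sum_{i=1}^NG(\lambda_{i-1},c_i).\qquad∎$$

### 4.2 Proof of Theorem 2(a)

By the definition of $s_t$,
$$\mathrm{ALG}=\sum_ts_t+\sum_{e\text{ sold}}(\bar p_e-c_e),\qquad \sum_tu_t=\sum_ts_t+\sum_{e\text{ sold}}(\bar p_e-p_e).\tag{3}$$
Every term is nonnegative, by Lemma 2(3) and (1). Let $j(e)$ be the resource of unit $e$. Lemmas 2(1) and 4 give
$$\mathrm{OPT}\le\mathbb E\Bigl[\sum_ts_t+\sum_{e\text{ sold}}\bigl(\bar p_e-p_e+G_{j(e)}(p_e,c_e)\bigr)\Bigr].\tag{4}$$

For $\theta=1$, the summand of $e$ equals $a_{j(e)}(\bar p_e-c_e)$. Here $a_j\ge1$ is $\beta(\mathcal S_j)$ or $\beta_1(\mathcal S_j)$, according to the mechanism. Comparing with (3) gives $\mathrm{OPT}\le(\max_ja_j)\,\mathbb E[\mathrm{ALG}]$. ∎

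### 4.3 The upper bound in Theorem 1(a)

Use independent pricing with $\theta=0$, and let $T$ be the number of buyers.

If $T\le\lfloor y_0\rfloor$, the first $T$ units have prices below $L$. By (1), their costs are also below $L$. Every buyer is served, and this is optimal.

Now let $T>\lfloor y_0\rfloor$. A unit priced below $L$ has index $i\le\lfloor y_0\rfloor+1\le T$, so buyer $i$ buys it. Together with Lemma 3, this shows that $e$ is sold whenever $p_e<\max(L,\Lambda^{-e})$. So (2) holds with $\max(L,\Lambda^{-e})$ and $\bar\Lambda=\max(L,\Lambda)$ in place of $\Lambda^{-e}$ and $\Lambda$. Summing over units gives
$$\mathbb E\,h(\bar\Lambda)\le\alpha\,\mathbb E\sum_{e\text{ sold}}(\bar p_e-c_e).$$

In OSCC we have $W_t(A_t+z)=v_t$, so $\Lambda\ge v_t-u_t$. The right side is $v_t$ if buyer $t$ is rejected, and is the price she pays if she is served. In both cases $(v_t-\bar\Lambda)^+\le s_t$.

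For every number $\lambda$, writing $v_t\le\lambda+(v_t-\lambda)^+$ gives
$$\mathrm{OPT}\le h(\lambda)+\sum_t(v_t-\lambda)^+.\tag{5}$$
Take $\lambda=\bar\Lambda$, take expectations, and use (3). This gives $\mathrm{OPT}\le\alpha\,\mathbb E[\mathrm{ALG}]$. ∎

## 5. Randomized lower bounds

All our hard inputs have unit-demand buyers. We may assume that the algorithm gives each buyer at most one unit, and only a unit she values. Any other unit can be withheld without loss. Welfare then splits as a sum over resources.

Fix a solution of (C), and put
$$\Pi(y)=\int_0^y(\bar\phi-c),\qquad D(y)=\int_0^y(\bar\phi-\phi).$$
The function $\Pi$ is increasing, and $\Pi(y)=Ly-F(y)$ on $[0,y_0]$. The function $D$ is constant on $[y_0,k]$. Integrating (C) gives
$$a\,\Pi(y)=H(y)+\theta D(y).\tag{6}$$

### 5.1 The ascending test

Let $Y\in[y_0,k]$ be random, with
$$q(y):=\Pr[Y\ge y]=\exp\Bigl(-\int_{y_0}^y\frac{\phi'(s)}{\phi(s)-c(s)}\,ds\Bigr),\qquad y_0\le y\le k.$$
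The denominator is at least $\min_i(\bar\phi(i-1)-c_i)$, which is positive by (1). The variable $Y$ has an atom at $k$.

Fix $\varepsilon>0$. The *ascending test* of a resource presents batches $\ell=0,1,\dots$ for as long as $L+\ell\varepsilon\le\phi(Y)$. Batch $\ell$ has $k$ buyers who value only that resource, at $L+\ell\varepsilon$. Several resources may be tested together, batch by batch, with the same $Y$.

Using only the last batch, the offline optimum earns at least $H(Y)-k\varepsilon$ from each tested resource.

**Lemma 5.** Suppose $Y$ is independent of the earlier input and of the algorithm's coins. Suppose all earlier sales of a tested resource were at value $L$. Then the algorithm's expected welfare from that resource, including the earlier sales, is at most $\mathbb E\,\Pi(Y)$.

*Proof.* Let $C=c(Y)$ if $Y<k$, and $C=U$ if $Y=k$. In both cases $h(C)=CY-F(Y)$.

The definition of $q$ gives $(q\phi)'=q'c$ almost everywhere. Hence, for $y\ge y_0$,
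$$\mathbb E[C\,\mathbf 1\{Y\ge y\}]=Uq(k)-\int_y^kc\,q'=\phi(y)q(y).$$
In particular $\mathbb E\,C=L$. Therefore
$$\mathbb E[C\,\mathbf 1\{Y\ge y\}]=\bar\phi(y)\Pr[Y\ge y]\qquad\text{for all }y\in[0,k].\tag{7}$$
Integrating over $y$ gives $\mathbb E[CY]=\mathbb E\int_0^Y\bar\phi$. So $\mathbb E\,h(C)=\mathbb E\,\Pi(Y)$.

Condition on the earlier input and on all the algorithm's coins. Let $N_\ell$ be the number of units of the resource sold in batch $\ell$ if that batch is presented, and count the earlier sales in $N_0$. These numbers do not depend on $Y$.

Batch $\ell$ is presented on the event $E_\ell=\{Y\ge\phi^{-1}(L+\ell\varepsilon)\}$. The total number sold is $N=\sum_\ell N_\ell\mathbf 1_{E_\ell}$. By (7), the expected value served is
$$\sum_\ell N_\ell\,(L+\ell\varepsilon)\Pr[E_\ell]=\mathbb E[CN].$$
So the expected welfare is $\mathbb E[CN-f(N)]\le\mathbb E\,h(C)=\mathbb E\,\Pi(Y)$. ∎

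**The lower bound in Theorem 1(a).** Take $\theta=0$ and run the test on the single resource. Lemma 5 and (6) give
$$\alpha\,\mathbb E[\mathrm{ALG}]\le\mathbb E\,H(Y)\le\mathbb E[\mathrm{OPT}]+k\varepsilon.$$
Since $\mathrm{OPT}\ge h(L)>0$, letting $\varepsilon\to0$ shows that no ratio below $\alpha$ is possible. ∎

### 5.2 The randomized bound in Theorem 2(b)

Take $\theta=1$. Starting from $x_0=0$, define
$$d_r=\#\{i:c_i\le\phi(x_r)\}\in\{1,\dots,k\},\qquad x_{r+1}=x_r+\frac{d_r}{n-r}.$$
Stop at the first index $R$ for which $R=n$ or $x_R+d_R/(n-R)>y_0$. Thus $x_R\le y_0$.

**The input.** Initially all resources are active. In round $r=0,\dots,R-1$, there arrive $d_r$ buyers who value every active resource at $L$ and the others at $0$. After the round, one uniformly random active resource is retired. Finally, the $n-R$ survivors undergo the ascending test.

**The optimum.** Give the buyers of round $r$ to the resource retired in that round. This earns
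$$d_rL-f(d_r)=H(x_r)+d_r(L-\phi(x_r)).$$
Hence
$$\mathbb E[\mathrm{OPT}]\ge\sum_{r<R}\bigl[H(x_r)+d_r(L-\phi(x_r))\bigr]+(n-R)\,\mathbb E\,H(Y)-nk\varepsilon.\tag{8}$$
Also $\mathrm{OPT}\ge n(L-c_1)$ always, since each resource can be given a buyer of its own.

**The algorithm.** Let $s\le r$. Given the history through the sales of round $s$, the resource retired in round $r$ is uniform among the $n-s$ active ones. Its expected number of sales is therefore at most
$$\sum_{s\le r}\frac{d_s}{n-s}=x_{r+1}\le y_0.$$
The function $Ly-F(y)$ is concave on $[0,k]$ and increasing on $[0,y_0]$. By Jensen's inequality, this resource yields expected welfare at most $\Pi(x_{r+1})$. Applying Lemma 5 to the survivors and using (6),
$$\beta\,\mathbb E[\mathrm{ALG}]\le\sum_{r<R}\bigl[H(x_{r+1})+D(x_{r+1})\bigr]+(n-R)\bigl[\mathbb E\,H(Y)+D(y_0)\bigr].\tag{9}$$

**Comparison.** We use three estimates. First,
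$$\sum_{r<R}\bigl[H(x_{r+1})-H(x_r)\bigr]\le h(L)\le k(L-c_1).$$
Second, summation by parts and monotonicity of $\phi$ give
$$\sum_{r<R}D(x_{r+1})+(n-R)D(x_R)=\sum_{r<R}(n-r)\bigl[D(x_{r+1})-D(x_r)\bigr]\le\sum_{r<R}d_r(L-\phi(x_r)).$$
Third, the stopping rule gives $(n-R)(y_0-x_R)\le k$, so
$$(n-R)\bigl[D(y_0)-D(x_R)\bigr]\le k(L-c_1).$$

Substituting these into (9) and using (8),
$$\beta\,\mathbb E[\mathrm{ALG}]\le\mathbb E[\mathrm{OPT}]+2k(L-c_1)+nk\varepsilon\le\Bigl(1+\frac{2k}n\Bigr)\mathbb E[\mathrm{OPT}]+nk\varepsilon.$$
Let $\varepsilon\to0$. ∎

## 6. Completing Theorem 2

### 6.1 The deterministic bound in part (b)

Take the solution of (E$_1$) with $\theta=1$, and let $d_i=\#\{\ell:c_\ell\le\lambda_i\}\ge1$. The *level* of a resource is the number of its units sold so far.

**The input.** There are phases $i=0,\dots,k$. Let $n_i$ be the number of resources at level $i$ when phase $i$ starts, so $n_0=n$. Each buyer of phase $i$ values the resources currently at level $i$ at $\bar\lambda_i$, and all others at $0$.

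The phase ends as soon as $nk$ of its buyers have been rejected, or the number served reaches a quota. The quota is $n_i$ if $\lambda_i\ge L$, and $\lfloor n_id_i/(d_i+1)\rfloor$ if $\lambda_i<L$. Since the algorithm is deterministic, this defines a fixed finite input.

Exactly $n_{i+1}$ buyers are served in phase $i$, where $n_{k+1}=0$. The other $b_i=n_i-n_{i+1}$ resources stay at level $i$ forever. Every buyer of phase $i$ values all of them.

**The algorithm.** By (E$_1$), summation by parts and $h(\lambda_0)=0$,
$$\beta_1\mathrm{ALG}=\sum_{i<k}n_{i+1}\,\beta_1(\bar\lambda_i-c_{i+1})=\sum_{i=0}^kQ_i,\qquad Q_i:=b_ih(\lambda_i)+n_{i+1}(\bar\lambda_i-\lambda_i).$$

**The optimum.** Assign buyers of phase $i$ to the $b_i$ resources left at level $i$.

If $\lambda_i\ge L$, then either $b_i=0$ or the phase has at least $nk$ buyers. So we earn $b_ih(\lambda_i)=Q_i$.

Suppose $\lambda_i<L$. The quota gives $n_{i+1}\le d_ib_i$. The phase also has at least $d_i(b_i-1)$ buyers. This is clear after $nk$ rejections. If instead the quota was reached, it follows from $(n_{i+1}+1)(d_i+1)>n_id_i$.

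So all but at most one of the $b_i$ resources can receive $d_i$ buyers. Each of these earns
$$d_iL-f(d_i)=h(\lambda_i)+d_i(L-\lambda_i)\le h(L).$$
Since $d_ib_i\ge n_{i+1}$, the total is at least $Q_i-h(L)$.

**Comparison.** At most $k$ phases have $\lambda_i<L$. Hence
$$\beta_1\mathrm{ALG}\le\mathrm{OPT}+k\,h(L)\le\mathrm{OPT}+k^2(L-c_1).$$
Phase $0$ has at least $\lfloor n/2\rfloor$ buyers, and each of the first $\lfloor n/2\rfloor$ values at least $n/2$ resources. They can be matched to distinct resources, so $\mathrm{OPT}\ge(n/3)(L-c_1)$. Therefore $\beta_1\mathrm{ALG}\le(1+3k^2/n)\,\mathrm{OPT}$. ∎

### 6.2 Part (c)

Use the $\theta=0$ prices in a market whose resources all have setup $\mathcal S$. Let $a$ be $\alpha$ for independent pricing, and $\alpha_1$ for deterministic pricing.

We claim that $p_e\ge c_e$ for every unit. If $p_e\ge L$, this is (1). Otherwise, let $y$ be the position of the price: $y=Y_i$ for independent pricing and $y=i-1$ for deterministic pricing. By (1), $c_e=c(y)<L$. So
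$$h(p_e)=a\,(Ly-F(y))\ge c(y)\,y-F(y)=h(c_e),$$
which proves the claim.

The summand in (4) is now
$$\bar p_e-p_e+a(\bar p_e-c_e)\le(a+1)(\bar p_e-c_e).$$
So the mechanism is $(a+1)$-competitive for every $n$. Letting $n\to\infty$ in part (b) gives both inequalities. ∎

## 7. Bounded randomness: Theorem 1(b) and (c)

Take the solution of (E$_m$) with $\theta=0$. It satisfies
$$\frac1m\sum_{s<r}\bigl(\bar\lambda_s-c(s/m)\bigr)=\frac{h(\lambda_r)}{\alpha_m},\qquad0\le r\le mk.\tag{10}$$

**Upper bound in (b).** Put $\lambda_s=U$ for $s>mk$. For $\sigma\in\{0,\dots,m-1\}$, policy $\sigma$ gives its $i$-th unit the index $s=(i-1)m+\sigma$. It sells that unit to the next buyer with value above $\lambda_s$. The unit costs $c(s/m)$. The algorithm picks $\sigma$ uniformly.

Run all $m$ policies in parallel. We claim that the indices sold always form an initial segment $\{0,\dots,r-1\}$. If this holds before an arrival, the indices on offer are $r,\dots,r+m-1$. Their prices are nondecreasing, so the buyer takes an initial segment of them. This proves the claim.

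Let $r$ be the final number of indices sold. A buyer rejected by some policy has value at most the price of the first index she left unsold, and hence at most $\lambda_r$. So every buyer with $v_t>\lambda_r$ is served by all policies.

If $\lambda_r<L$, every policy serves everyone, using units of cost below $L$ by (1). This is optimal.

If $\lambda_r\ge L$, a sale of index $s$ to buyer $t$ has $\bar\lambda_s\le\min(v_t,\lambda_r)$. Hence $v_t\ge\bar\lambda_s+(v_t-\lambda_r)^+$. By (10) and (5),
$$\mathbb E[\mathrm{ALG}]\ge\frac{h(\lambda_r)}{\alpha_m}+\sum_t(v_t-\lambda_r)^+\ge\frac{\mathrm{OPT}}{\alpha_m}.$$

**Lower bound in (b).** Given any $m$ deterministic algorithms, simulate them all. When they have sold $r$ units in total, present a buyer of value $\bar\lambda_r$. Stop once $k$ consecutive buyers have been rejected by all of them. Since $r\le mk$, this defines a fixed finite input.

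Let $r$ be the final total. The last $k$ buyers give $\mathrm{OPT}\ge h(\bar\lambda_r)>0$. Number the sales $0,\dots,r-1$ in time order. Sale $s$ has value at most $\bar\lambda_s$. By convexity, the total cost of the $m$ algorithms is at least
$$mF(r/m)=\sum_{s<r}c(s/m).$$
So (10) gives $\mathbb E[\mathrm{ALG}]\le h(\lambda_r)/\alpha_m\le\mathrm{OPT}/\alpha_m$. ∎

**Part (c).** Parts (a) and (b) give $\alpha\le\alpha_m$. Put $a^+=m\kappa(e^{\alpha/(m\kappa)}-1)$, and let $\phi$ solve (C) with $\theta=0$.

On $[r/m,(r+1)/m)$ the function $c$ is constant, and $\Delta=\bar\phi-c$ is positive. We have $\Delta'\le(\alpha/\kappa)\Delta$ almost everywhere on this interval. Indeed, $\bar\phi$ is constant while $\phi<L$, and $h$ has slope at least $\kappa$ above $L$. Integrating $H'=\alpha\Delta$ gives
$$H\Bigl(\frac{r+1}m\Bigr)-H\Bigl(\frac rm\Bigr)\le\frac{a^+}m\bigl(\bar\phi(r/m)-c(r/m)\bigr).$$

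Suppose $\alpha_m>a^+$. Comparing with (E$_m$), induction gives $\lambda_r>\phi(r/m)$ for all $r\ge1$. This contradicts $\lambda_{mk}=U=\phi(k)$. ∎

**Multi-unit demand for one resource.** Theorem 1 holds unchanged if each buyer wants several units, with nonincreasing marginal values in $[L,U]$. Facing increasing prices, such a buyer acts exactly like a sequence of single-unit buyers with those values, in that order. Splitting her in this way does not decrease OPT, so the upper bounds carry over. The lower bounds already use single-unit buyers.

## References

1. X. Tan, S. Yu, R. Boutaba, A. Leon-Garcia. Threshold policies with tight guarantees for online selection with convex costs. arXiv:2310.06166.
2. B. Sun, H. Nekouyan Jazi, X. Tan, R. Boutaba. Static pricing for online selection problem and its variants. WINE 2024.
3. H. Nekouyan Jazi, B. Sun, R. Boutaba, X. Tan. Posted price mechanisms for online allocation with diseconomies of scale. arXiv:2502.02543.
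4. H. Nekouyan, B. Sun, R. Boutaba, X. Tan. Risk-sensitive online selection with bounded adaptivity. arXiv:2512.02427.
5. R. Karp, U. Vazirani, V. Vazirani. An optimal algorithm for on-line bipartite matching. STOC 1990.
6. B. Kalyanasundaram, K. Pruhs. An optimal deterministic algorithm for online b-matching. *Theoretical Computer Science*, 2000.
7. W. Ma, D. Simchi-Levi. Algorithms for online matching, assortment, and pricing with tight weight-dependent competitive ratios. *Operations Research*, 2020. arXiv:1905.04770.
8. N. Devanur, K. Jain. Online matching with concave returns. STOC 2012.
9. Z. Huang, A. Kim. Welfare maximization with production costs: a primal dual approach. *Games and Economic Behavior*, 2019.
10. H. Sang, B. Sun, X. Tan. Beyond a single optimal design: a dynamical systems characterization of online allocation with convex costs. arXiv:2609.22651.
11. N. Devanur, K. Jain, R. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. SODA 2013.
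12. A. Eden, M. Feldman, A. Fiat, K. Segal. An economic-based analysis of RANKING for online bipartite matching. arXiv:1804.06637.
13. Y. Azar, J. Naor, R. Rom. The competitiveness of on-line assignments. *Journal of Algorithms*, 1995.
14. L. Ausubel, P. Milgrom. Ascending auctions with package bidding. *Frontiers of Theoretical Economics*, 2002.
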